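\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hil}[1]{X^{[#1]}}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
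\DeclareMathOperator{\len}{length}

\begin{document}

\title[Extremal curves on Hilbert schemes of points]
{On the extremal curves and the flip of the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Li, Qin and Zhang on the
Hilbert scheme of $n$ points in $\PP^2$: the description of the cone of curves,
the classification of the minimal curves on each of its two rays, and the
existence of the flip. The first three are derived from the universal property
of the Hilbert scheme. The flip is read off from one explicit open subset.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\PP^2$ and $n\ge2$, and let $\hil n$ be the Hilbert scheme of length-$n$
subschemes of $X$. Li, Qin and Zhang \cite{LQZ} found the cone of curves of
$\hil n$, classified the curves of minimal degree, and flipped the locus of
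collinear subschemes. The birational models of $\hil n$ have since been studied
by Bridgeland wall-crossing \cite{Ohk,ABCH,LZ}. The purpose of this paper is to
prove Theorems A--D of \cite{LQZ} by simpler means.

Fix a line $\ell\subset X$ and distinct points $x_1,\dots,x_{n-1}$ outside
$\ell$. The theorems involve the curves
\begin{align}
\beta_\ell&=\{\,x+x_1+\dots+x_{n-1}\mid x\in\ell\,\},\\
\beta_n&=\{\,\xi+x_2+\dots+x_{n-1}\mid \xi\in\hil2,\ \Supp(\xi)=\{x_1\}\,\},
\label{betan}
\end{align}
whose homology classes we denote by the same symbols. Section 3 proves the
following.

\begin{thmA}
The cone of effective curves of $\hil n$ is spanned by $\beta_n$ and
$\beta_\ell-(n-1)\beta_n$.
\end{thmA}

The shortest earlier proof that we know is in \cite[\S3]{ABCH}. Like that of
\cite{LQZ}, it pairs two nef divisors with two curves, and we keep this last
step. Its substance lies in what it quotes: Fogarty's computation of the Picard
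group \cite{Fo2}, the Hilbert--Chow morphism, and results on $k$-very ampleness
\cite{BSG,CG}. We need none of these, nor even the smoothness or irreducibility
of $\hil n$. The Picard group is replaced by the observation that adding a point
to a subscheme creates just one new homology class of degree two
(Lemma~\ref{one}).

Section 4 treats the first ray, on any smooth projective surface. For
$\eta\in\hil{n+1}$ and $x\in\Supp(\eta)$, let $\Soc(\eta,x)\subset\cO_\eta$ be the
annihilator of the maximal ideal of $x$. The subschemes $\xi\subset\eta$ with
$I_\xi/I_\eta\cong\CC_x$ correspond to the one-dimensional subspaces of
$\Soc(\eta,x)$. So they form a projective space $\Pi(\eta,x)\subset\hil n$. In the
notation of \cite{LQZ}, this is the fiber $\psi_{n+1}^{-1}(\eta,x)$, embedded by
$f_{n+1}$.

\begin{thmB}
Let $X$ be a smooth projective surface. A curve $\gamma\subset\hil n$ is homologous
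to $\beta_n$ if and only if it is a line in some $\Pi(\eta,x)$. The pair $(\eta,x)$
is then determined by $\gamma$.
\end{thmB}

In \cite{LQZ} the surface is simply-connected, and the proof uses the
G\"ottsche--Grojnowski--Nakajima description of the homology of $\hil n$ and a
reduction to punctual Hilbert schemes. We keep the idea of viewing $\gamma$ as a
pencil in a Grassmannian, but apply it directly to $\hil n$. The converse comes
from Lemma~\ref{one} again.

Section 5 treats the second ray, for $X=\PP^2$. If $C\subset X$ is a line, then
$\Hilb^n(C)$ is the projective space $|\cO_C(n)|\cong\PP^n$.

\begin{thmC}
A curve $\gamma\subset\hil n$ is homologous to $\beta_\ell-(n-1)\beta_n$ if and only
if it is a line in $\Hilb^n(C)$ for some line $C\subset X$. The line $C$ is then
determined by $\gamma$.
\end{thmC}

This ray is contracted by the morphism $\varphi_1$ which assigns to $\xi$ the space
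of forms of degree $n-1$ vanishing on $\xi$. In section 6 we prove the following.

\begin{thmD}
For $n\ge4$ the contraction $\varphi_1$ is small, and its flip exists and is a
smooth projective variety.
\end{thmD}

In \cite{LQZ} the flip is obtained by blowing up and then applying the analytic
contraction theorem of Fujiki and Nakano \cite{FN}; see \cite[\S2]{Sha} for a recent
account of this method. Existence also follows from the general theory of
\cite{BCHM}. We use neither. We show instead that, Zariski-locally on the target,
$\varphi_1$ is the product of $\CC^2$ with the usual resolution of a cone of
matrices of rank at most one. The open set which shows this is a transverse Hilbert
scheme in the sense of Atiyah and Hitchin (\cite[Ch.~6]{AH}, \cite[\S5]{Bie}).

We do not revisit the further results of \cite{LQZ} on the moduli spaces of the
curves in Theorems B and C.

\medskip\noindent
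{\bf Conventions:} We work over $\CC$. Curves and surfaces are reduced and
irreducible. We write $\Grass(S,n)$ for the Grassmannian of subspaces of codimension
$n$ in $S$. In Theorems B and C, the ``only if'' parts use only numerical
equivalence, and the ``if'' parts are proved in integral homology. So the choice of
coefficients does not matter.

\section{Two facts about Hilbert schemes of points}

In this section $X\subset\PP^r$ is a smooth projective surface; when $X=\PP^2$ we
take $r=2$. Let $S_k$ be the space of forms of degree $k$ on $\PP^r$. For a finite
subscheme $\theta\subset X$, let $V_k(\theta)\subset S_k$ consist of the forms
vanishing on $\theta$. The union $\theta\cup\theta'$ is defined by the ideal
$I_\theta\cap I_{\theta'}$, so that
$V_k(\theta\cup\theta')=V_k(\theta)\cap V_k(\theta')$. The first fact is classical.

\begin{lemma}\label{interp}
Let $\theta$ have length $m$. Then $m\ge\codim V_k(\theta)\ge\min(m,k+1)$. If
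$k\ge1$ and $\theta$ lies on no line, then $\codim V_k(\theta)\ge\min(m,k+2)$.
\end{lemma}

\begin{proof}
Take an affine chart of $\PP^r$ containing $\theta$. Then $S_k/V_k(\theta)$ is the
image $A_k\subset\cO_\theta$ of the polynomials of degree at most $k$. If
$A_k=A_{k+1}$, then $A_k$ contains $1$ and is stable under multiplication by the
coordinates, so $A_k=\cO_\theta$. Thus $\dim A_k$ increases strictly until it
reaches $m$. Finally $\dim A_0=1$, and $\dim A_1\ge3$ if $\theta$ lies on no line.
\end{proof}

Let $\cZ_n\subset\hil n\times X$ be the universal subscheme. Let $E_k$ be the direct
image of $\cO_X(k)|_{\cZ_n}$ on $\hil n$. It is a vector bundle with fibers
$H^0(\cO_\xi(k))$, and we put $L_k=c_1(E_k)$. For $k\ge n-1$, Lemma~\ref{interp}
says that $S_k$ generates $E_k$. Hence $L_k$ is the pull-back of the Pl\"ucker
hyperplane class by a morphism
\begin{equation}\label{Phi}
\Phi_k\colon\hil n\to\Grass(S_k,n),\qquad \xi\mapsto V_k(\xi)\qquad(k\ge n-1).
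\end{equation}

Next we recall the standard way of adding a point (see \cite{ES},
\cite[\S1]{EGL}). Put $T=\hil{n-1}\times X$, let $\cI$ be the ideal of
$\cZ_{n-1}\subset T$, and let
\[
\pi\colon P=\Proj(\Sym\cI)\to T
\]
be the projection. Since $\cZ_{n-1}$ is flat over $\hil{n-1}$, the formation of
$\cI$ commutes with base change. So $\pi^{-1}(\zeta,x)$ is the projective space of
hyperplanes in $I_\zeta/\mathfrak m_xI_\zeta$, that is, of subschemes
$\xi\supset\zeta$ with $I_\zeta/I_\xi\cong\CC_x$. Outside $\cZ_{n-1}$ the map $\pi$ is
an isomorphism. Over $\cZ_{n-1}$ its fibers have positive dimension, because
$I_\zeta$ is not principal at a point of $\zeta$.

The rule $(\zeta,x,\xi)\mapsto\xi$ is a morphism $g\colon P\to\hil n$. Indeed, the
pull-back of $\cI$ to $P\times X$ maps onto the sheaf $\cO_P(1)$ placed on the graph
of $P\to X$, and the kernel defines a flat family of length $n$. The image of
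$(\zeta,x,\xi)\mapsto(\xi,x)$ is all of $\cZ_n$, since an Artinian local ring has
nonzero socle. In particular $g$ is surjective. Moreover, if $\hil{n-1}$ is
connected, then so are $P$, $\cZ_n$ and $\hil n$. As $\cZ_1\cong\hil1=X$, every
$\cZ_n$ is connected. (This is the usual proof of connectedness, going back to
\cite{Fo1}.)

\begin{lemma}\label{one}
All lines in fibers of $\pi$ have the same class $e\in H_2(P,\ZZ)$, and $e$
generates the kernel of $\pi_*\colon H_2(P,\ZZ)\to H_2(T,\ZZ)$.
\end{lemma}

\begin{proof}
Let $G=\QQ/\ZZ$, so that $H^2(-,G)=\Hom(H_2(-,\ZZ),G)$. As $\pi$ is proper, the
stalks of $R^i\pi_*G$ are the cohomology groups of the fibers, which are projective
spaces. Therefore $\pi_*G=G$ and $R^1\pi_*G=0$, and $c_1(\cO_P(1))$ identifies
$R^2\pi_*G$ with the constant sheaf $G$ on $\cZ_{n-1}$. Since $\cZ_{n-1}$ is
connected, the Leray spectral sequence gives an exact sequence
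\[
H^2(T,G)\xrightarrow{\ \pi^*\ }H^2(P,G)\longrightarrow H^0(\cZ_{n-1},G)=G,
\]
in which the second map is evaluation on any line in any fiber. Thus a homomorphism
$H_2(P,\ZZ)\to G$ takes the same value on all such lines, and it kills $\ker\pi_*$
if that value is zero. Both assertions follow, because homomorphisms to $G$ separate
the elements of any abelian group.
\end{proof}

Let $\zeta=x_1+\dots+x_{n-1}$ be reduced. Then $X_\zeta=\pi^{-1}(\{\zeta\}\times X)$
is the blow-up of $X$ at the $x_i$, and $g$ is injective on it. Let $F_i$ be the
exceptional curves, and let $h$ be the pull-back of the hyperplane class. On
$X_\zeta$ we have $\cO_P(1)=\cO(-\sum F_i)$, so the construction of $g$ gives an
exact sequence
\[
0\to\cO\bigl(kh-\textstyle\sum F_i\bigr)\to g^*E_k\to
H^0(\cO_\zeta(k))\otimes\cO\to0 .
\]
Also $g(F_1)$ is the curve \eqref{betan}. It follows that
\begin{equation}\label{basic}
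g^*L_k|_{X_\zeta}=kh-\textstyle\sum F_i,\qquad g_*e=\beta_n,\qquad L_k\cdot\beta_n=1 .
\end{equation}

\section{The cone of curves and the nef cone when $X=\PP^2$}

In this section $X=\PP^2$. The class $\beta_\ell$ does not depend on $\ell$ and the
$x_i$, since these vary in a connected family. On any $X_\zeta$ it is $g_*h$, so
$L_k\cdot\beta_\ell=k$ by \eqref{basic}. Put $\lambda=\beta_\ell-(n-1)\beta_n$ and
$H=L_1-L_0$. Then
\begin{equation}\label{table}
H\cdot\beta_n=0,\qquad H\cdot\lambda=1,\qquad
L_{n-1}\cdot\beta_n=1,\qquad L_{n-1}\cdot\lambda=0 .
\end{equation}
As in \cite[\S3]{LQZ}, choose $\zeta$ on a line $C$. The strict transform of $C$ in
$X_\zeta$ has class $h-\sum F_i$, and $g$ maps it onto the line
$\{\zeta+x\mid x\in C\}$ of $\Hilb^n(C)$. Hence, by \eqref{basic},
\begin{equation}\label{lambda}
\text{every line in $\Hilb^n(C)$ has class $\lambda$ in $H_2(\hil n,\ZZ)$.}
\end{equation}

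\begin{lemma}\label{span}
In $H_2(\hil n,\QQ)$, the class of every curve $\gamma$ is a linear combination of
$\beta_\ell$ and $\beta_n$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $n=1$ with $\beta_\ell=\ell$ and $\beta_1=0$.
Choose a curve $\gamma'\subset P$ with $g(\gamma')=\gamma$. By the K\"unneth formula,
the two projections identify $H_2(T,\QQ)$ with $H_2(\hil{n-1},\QQ)\oplus H_2(X,\QQ)$.
So by induction $\pi_*\gamma'$ is a combination of
\[
\beta_{n-1}\times\{x\},\qquad \beta_\ell\times\{x\},\qquad \{\zeta\}\times\ell ,
\]
the first being omitted if $n=2$. For general $x$ and $\zeta$ these curves miss
$\cZ_{n-1}$. So they lift to $P$, and $g_*$ sends the lifts to $\beta_n$,
$\beta_\ell$ and $\beta_\ell$. By Lemma~\ref{one}, $\gamma'$ is a combination of the
lifts and $e$. Now apply $g_*$, which sends $e$ to $\beta_n$ and $\gamma'$ to a
positive multiple of $\gamma$.
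\end{proof}

\begin{theorem}[Theorem A]
The cone of effective curves of $\hil n$ is spanned by $\beta_n$ and $\lambda$. The
nef cone is spanned by $H$ and $L_{n-1}$.
\end{theorem}

\begin{proof}
The class $L_{n-1}$ is nef by \eqref{Phi}. Multiplication by a linear form $s$ is a
map $E_0\to E_1$, whose determinant is nonzero at every $\xi$ missing the line $s=0$.
So $H$ is base-point-free, hence nef. By Lemma~\ref{span} and \eqref{table}, every
curve $\gamma$ has class
\[
(L_{n-1}\cdot\gamma)\,\beta_n+(H\cdot\gamma)\,\lambda ,
\]
and both coefficients are nonnegative. The classes $\beta_n$ and $\lambda$ are
effective, the latter by \eqref{lambda}. This proves the first statement. By
\eqref{table}, the second is its dual.
\end{proof}

In the customary notation, $H=D_\ell$ and $L_k=kD_\ell-B_n/2$, where $D_\ell$ is the
divisor of subschemes meeting $\ell$ and $B_n$ is that of nonreduced subschemes
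\cite[Appendix]{BSG}. We make no use of these formulas.

\section{Curves in the class $\beta_n$}

In this section $X$ is any smooth projective surface, and we write $V=V_{2n}$. By
Lemma~\ref{interp}, $\codim V(\theta)=\len(\theta)$ whenever
$\len(\theta)\le2n+1$. It follows that for $\xi\in\hil n$ and $\eta\in\hil{n+1}$,
\begin{equation}\label{incl}
V(\eta)\subset V(\xi)\quad\Longrightarrow\quad\xi\subset\eta .
\end{equation}
Indeed, $V(\xi\cup\eta)=V(\eta)$, so $\xi\cup\eta$ has the same length as $\eta$.

Recall that a line in a Grassmannian is a pencil: it consists of all subspaces
strictly between two fixed subspaces $V'\subset V''$ with $\dim V''/V'=2$. (On the
line, the universal subbundle has degree $-1$ and lies in a trivial bundle, so it is
$\cO\oplus\dots\oplus\cO\oplus\cO(-1)$.)

\begin{theorem}[Theorem B]
The curves homologous to $\beta_n$ are exactly the lines in the spaces
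$\Pi(\eta,x)$, and each of them determines $(\eta,x)$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a line in $\Pi(\eta,x)$, given by a two-dimensional subspace
$N\subset\Soc(\eta,x)$. Then $N$ is an ideal of $\cO_\eta$, so $N=I_\zeta/I_\eta$ for
some $\zeta\in\hil{n-1}$. It is a quotient of $I_\zeta/\mathfrak m_xI_\zeta$, so its
hyperplanes form a line in $\pi^{-1}(\zeta,x)$, which $g$ maps bijectively onto
$\gamma$. By Lemma~\ref{one} and \eqref{basic}, $\gamma$ has class $\beta_n$.
Moreover $\eta$ is the union of any two distinct members of $\gamma$, and $x$ is the
support of $I_\xi/I_\eta$ for any $\xi\in\gamma$.

Conversely, let $\gamma$ be homologous to $\beta_n$. Then $L_{2n}\cdot\gamma=1$, so
$\Phi_{2n}(\gamma)$ is a line, given by subspaces $V'\subset V''$ of $S_{2n}$. Take
$\xi_0,\xi_1\in\gamma$ with distinct images, and put $\eta=\xi_0\cup\xi_1$. Then
$\len(\eta)\le2n$, and $V(\eta)=V'$ has codimension $n+1$. So $\eta$ has length
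$n+1$, and by \eqref{incl} it contains every $\xi\in\gamma$.

A trivialization of $\cO_\eta(2n)$ identifies $S_{2n}/V'$ with $\cO_\eta$, and
$V(\xi)/V'$ with $I_\xi/I_\eta$. So as $\xi$ runs through $\gamma$, the ideal
$I_\xi/I_\eta$ runs through all one-dimensional subspaces of the plane $N=V''/V'$. A
one-dimensional ideal lies in $\Soc(\eta,x)$ for some $x\in\Supp(\eta)$. Thus $N$ is
covered by finitely many subspaces $\Soc(\eta,x)$, and so lies in one of them. This
means that $\gamma$ is a line in $\Pi(\eta,x)$.
\end{proof}

\section{Curves in the class $\beta_\ell-(n-1)\beta_n$ when $X=\PP^2$}

From now on $X=\PP^2$. We first find the fibers of $\varphi_1=\Phi_{n-1}$. Note that
a subscheme of length $n\ge2$ lies on at most one line.

\begin{lemma}\label{fibers}
The fibers of $\varphi_1$ with more than one point are exactly the sets
$\Hilb^n(C)$, where $C\subset X$ is a line.
\end{lemma}

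\begin{proof}
A form of degree $n-1$ vanishes on $\xi\in\Hilb^n(C)$ if and only if it vanishes on
$C$. So $\varphi_1$ is constant on $\Hilb^n(C)$. Conversely, suppose that
$\xi\ne\xi'$ and $V_{n-1}(\xi)=V_{n-1}(\xi')$. Then $\xi\cup\xi'$ has length at least
$n+1$, while $V_{n-1}(\xi\cup\xi')$ has codimension $n$. By Lemma~\ref{interp},
$\xi\cup\xi'$ lies on a line, and this line is determined by $\xi$.
\end{proof}

\begin{theorem}[Theorem C]
The curves homologous to $\lambda$ are exactly the lines in the spaces
$\Hilb^n(C)$, and each of them determines the line $C$.
\end{theorem}

\begin{proof}
These lines have class $\lambda$ by \eqref{lambda}. If $\gamma$ is homologous to
$\lambda$, then $L_{n-1}\cdot\gamma=0$, so $\varphi_1$ contracts $\gamma$. By
Lemma~\ref{fibers}, $\gamma\subset\Hilb^n(C)$ for a unique $C$. If $\gamma$ has
degree $d$ in this projective space, its class is $d\lambda$. So
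$d=H\cdot\gamma=1$.
\end{proof}

\section{The local form of $\varphi_1$ and its flip}

Let $n\ge3$. In this section only, we use Fogarty's theorem \cite{Fo1} that $\hil n$
is smooth and irreducible. Let $W\subsetneq\hil n$ be the closed set of collinear
subschemes. By Lemma~\ref{fibers}, $\varphi_1$ has connected fibers and is birational
onto its image. Let $Y$ be the normalization of the image, and let
$\varphi\colon\hil n\to Y$ be the induced morphism. The map $Y\to\varphi_1(\hil n)$ is
finite and bijective, so smallness and relative ampleness mean the same over either
base. By Zariski's main theorem, $\varphi_*\cO=\cO_Y$ and $\varphi$ is an isomorphism
over $Y\setminus\varphi(W)$.

A projective birational morphism is \emph{small} if its exceptional locus has
codimension at least two. A \emph{flip} of $\varphi$ is a small morphism
$\varphi_+\colon X_+\to Y$ from a normal variety whose canonical class is
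$\QQ$-Cartier and $\varphi_+$-ample.

We recall the standard example. Let $A=\CC^{n+1}$ and $B=\CC^{n-2}$, and let
$M\subset A\otimes B$ be the cone of tensors of rank at most one. With $a\subset A$
and $b\subset B$ denoting one-dimensional subspaces, put
\[
M_-=\{(m,a)\mid m\in a\otimes B\}\subset M\times\PP^n,\qquad
M_+=\{(m,b)\mid m\in A\otimes b\}\subset M\times\PP^{n-3}.
\]
These are the total spaces of $\cO_{\PP^n}(-1)^{\oplus(n-2)}$ and
$\cO_{\PP^{n-3}}(-1)^{\oplus(n+1)}$. The projections $M_\pm\to M$ are isomorphisms
over $M\setminus\{0\}$. The fibers over $0$ are the zero sections, of codimension
$n-2$ in $M_-$ and $n+1$ in $M_+$. Grading by degree along the fibers, we find
\begin{equation}\label{ring}
\Gamma(M_-,\cO)=\bigoplus_{k\ge0}\Sym^kA^*\otimes\Sym^kB^*=\Gamma(M,\cO).
\end{equation}
The canonical bundle of the total space of a vector bundle $E$ is the pull-back of
$\omega\otimes\det E^*$ from the base. Therefore
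\begin{equation}\label{canon}
\omega_{M_-}=\cO_{\PP^n}(-3)|_{M_-},\qquad \omega_{M_+}=\cO_{\PP^{n-3}}(3)|_{M_+}.
\end{equation}

\begin{lemma}\label{chart}
The set $\varphi(W)$ is covered by affine open subsets of $Y$ over each of which
$\varphi$ is isomorphic to $\CC^2\times M_-\to\CC^2\times M$.
\end{lemma}

\begin{proof}
Let $p\in X$ be a point, cut out by linear forms $u,v$. The projection
$(u:v)\colon X\setminus\{p\}\to\PP^1$ makes $X\setminus\{p\}$ the total space of
$\cO_{\PP^1}(1)$. Let $R\subset S_{n-1}$ be the $n$-dimensional space of forms in $u$
and $v$. The subspaces complementary to $R$ form an affine open subset of
$\Grass(S_{n-1},n)$. Its inverse image $Y_p\subset Y$ is affine, since $Y$ is finite
over the Grassmannian. Put $U=\varphi^{-1}(Y_p)$.

By definition, $\xi\in U$ if and only if $R\to H^0(\cO_\xi(n-1))$ is bijective. This
forces $p\notin\xi$. If $p\notin\xi$, we may choose $v$ to vanish nowhere on $\xi$,
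and the condition then says that $u/v$ generates the $n$-dimensional algebra
$\cO_\xi$. So $U$ consists of the subschemes of $X\setminus\{p\}$ which the projection
embeds in $\PP^1$. In particular $U\supset\Hilb^n(C)$ if $p\notin C$, and the sets
$Y_p$ cover $\varphi(W)$.

A point of $U$ is thus the graph of a section of $\cO_{\PP^1}(1)$ over a length-$n$
subscheme of $\PP^1$. The same holds for flat families, since a finite morphism which
is a closed immersion on every fiber is a closed immersion, by Nakayama's lemma. Hence
$U$ is the total space of the bundle $E$ on $\Hilb^n(\PP^1)=\PP^n$ with fibers
$H^0(\cO_\theta(1))$.

We compute $E$ as in \cite[Proposition 5.6]{LQZ}, where it occurs as a normal bundle.
The universal divisor $\Theta\subset\PP^n\times\PP^1$ has bidegree $(1,n)$. Pushing
forward $0\to\cO(-1,1-n)\to\cO(0,1)\to\cO_\Theta(0,1)\to0$ to $\PP^n$ gives
\[
0\to\cO^{\oplus2}\to E\to\cO(-1)^{\oplus(n-2)}\to0,
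\]
which splits because $H^1(\PP^n,\cO(1))=0$. So $U\cong\CC^2\times M_-$. Finally, as
$Y_p$ is affine and $\varphi_*\cO=\cO_Y$, the map $U\to Y_p$ is the canonical map
$U\to\Spec\Gamma(U,\cO)$. The lemma now follows from \eqref{ring}.
\end{proof}

\begin{theorem}[Theorem D]
Let $n\ge4$. Then $\varphi$ is small, $-K_{\hil n}$ is $\varphi$-ample, and $\varphi$
has a flip $X_+\to Y$ with $X_+$ smooth and projective.
\end{theorem}

\begin{proof}
The first two assertions follow from Lemma~\ref{chart} and \eqref{canon}, since
$n-2\ge2$. Consider the graded $\cO_Y$-algebra
$\cR=\bigoplus_{k\ge0}\varphi_*\omega_{\hil n}^{\otimes k}$, and put
$X_+=\Proj_Y\cR$. Over $Y\setminus\varphi(W)$, $\cR$ is the symmetric algebra of a
line bundle, so $X_+\to Y$ is an isomorphism there.

Over a chart $\CC^2\times M$ of Lemma~\ref{chart}, the smooth varieties
$\CC^2\times M_\pm$ are isomorphic outside closed subsets of codimension at least two.
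So they have the same pluricanonical forms over every open subset of the chart, and
$\cR$ may be computed there on $\CC^2\times M_+$. By \eqref{canon}, the canonical
bundle of $\CC^2\times M_+$ is ample over the chart. Hence on the chart $\cR$ is
finitely generated, and its $\Proj$ is $\CC^2\times M_+$.

Thus $\cR$ is a finitely generated $\cO_Y$-algebra, and $X_+$ is projective. The
local description shows that $X_+$ is smooth, that $X_+\to Y$ is small, and that
$K_{X_+}$ is ample over $Y$.
\end{proof}

\begin{remark}
Blowing up the zero section of either $M_-$ or $M_+$ gives
$\{(m,a,b)\mid m\in a\otimes b\}$. So over each chart, the blow-up of $\hil n$ along
$W$ is also the blow-up of $X_+$ along its exceptional locus. These identifications
agree on a dense open set, so they glue, and we recover the description of the flip in
\cite[\S6]{LQZ}. For $n=3$ we have $M=\CC^4$, and Lemma~\ref{chart} shows that $Y$ is
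smooth and that $\varphi$ is the blow-up of a smooth surface in $Y$.
\end{remark}

\end{document}
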